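# A short proof of the silting and τ-tilting correspondence for skew group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a finite dimensional algebra $\Lambda$ over an arbitrary field. Kimura, Koshio, Kozakai, Minamoto and Mizuno proved that induction and restriction identify the $G$-stable support τ-tilting modules, two-term silting complexes, silting complexes and tilting complexes over $\Lambda$ with the $(\operatorname{mod}G)$-stable ones over $\Lambda*G$. We deduce the whole theorem from the two adjunctions and the antisymmetry of the silting order. The proof uses no Auslander–Reiten translation, radicals, minimal presentations or composition series. It also works for finite dimensional Hopf algebras, a case those authors left open. In addition we reprove their finiteness theorem and remove the finiteness hypothesis from its τ-tilting bijection.

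## 1. Introduction

### 1.1 The theorem

Let $k$ be any field. Algebras and left modules are finite dimensional over $k$. For an algebra $B$ and any $X,Y\in \mathsf K^{\rm b}(\operatorname{proj}B)$, write
$$X\ge Y\quad\text{if}\quad \operatorname{Hom}(X,Y[n])=0\ \text{ for all } n>0 .$$
A complex $T$ is *silting* if $T\ge T$ and $\operatorname{thick}T=\mathsf K^{\rm b}(\operatorname{proj}B)$. It is *tilting* if moreover $\operatorname{Hom}(T,T[n])=0$ for $n<0$. A complex is *two-term* if it is concentrated in degrees $-1$ and $0$.

In the posets below we identify objects with the same additive closure $\operatorname{add}$. This is the same as passing to basic parts. The statement of the theorem presupposes two standard facts, and they are the only results quoted in its proof.

* **(S1)** The relation $\ge$ is a partial order on $\operatorname{silt}B$ [AI, Theorem 2.11].
* **(S2)** The map $H^0\colon \operatorname{2-silt}B\to \operatorname{s\tau-tilt}B$ is an isomorphism from the poset of two-term silting complexes to the poset of support τ-tilting modules [AIR, Theorem 3.2, Corollary 3.9]; see also [IJY].

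Let a finite group $G$ act on an algebra $\Lambda$. The skew group algebra is $A=\Lambda*G=\bigoplus_{g\in G}\Lambda g$, with $gr=g(r)g$. Let $F=A\otimes_\Lambda-$ be induction and let $R$ be restriction.

For a $\Lambda$-module $M$, the twist ${}_gM$ is $M$ with $r$ acting as $g(r)$. For an $A$-module $N$ and a $kG$-module $V$, the space $V\otimes N$ is an $A$-module by $rg(v\otimes n)=gv\otimes rgn$. All these functors apply termwise to complexes.

* A module or complex $M$ over $\Lambda$ is *$G$-stable* if ${}_gM\in\operatorname{add}M$ for all $g$. For basic $M$ this means ${}_gM\cong M$.
* A module or complex $N$ over $A$ is *$(\operatorname{mod}G)$-stable* if $V\otimes N\in\operatorname{add}N$ for all $V$.

In both cases we simply say *stable*. Stability depends only on the additive closure. The superscripts $G$ and $\operatorname{mod}G$ denote subposets of stable objects.

**Theorem A** ([KKKMM, Theorem 1.1]). *There is a commutative diagram of posets*
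$$
\begin{array}{ccc}
(\operatorname{s\tau-tilt}\Lambda)^G&\rightleftarrows&(\operatorname{s\tau-tilt}A)^{\operatorname{mod}G}\\
{\scriptstyle H^0}\uparrow&&\uparrow{\scriptstyle H^0}\\
(\operatorname{2-silt}\Lambda)^G&\rightleftarrows&(\operatorname{2-silt}A)^{\operatorname{mod}G}\\
\cap&&\cap\\
(\operatorname{silt}\Lambda)^G&\rightleftarrows&(\operatorname{silt}A)^{\operatorname{mod}G}\\
\cup&&\cup\\
(\operatorname{tilt}\Lambda)^G&\rightleftarrows&(\operatorname{tilt}A)^{\operatorname{mod}G}
\end{array}
$$
*In each row, $F$ and $R$ induce mutually inverse poset isomorphisms. Both maps $H^0$ are poset isomorphisms.*

### 1.2 Previous work

Theorem A unifies results of Zhang–Huang [ZH] (for $|G|$ invertible in $k$), Breaz–Marcus–Modoi [BMM] (for self-injective algebras) and Koshio–Kozakai [KK] (for group algebras). The only proofs of the full theorem that I know are the two in [KKKMM]. The first shows that $F$ commutes with τ, and that $R$ does so on suitable modules. The second, shorter one passes through two-term silting complexes. Both depend on the following preparations.

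1. A rigid stable object $N$ over $A$ satisfies $\operatorname{add}FRN=\operatorname{add}N$. Following [KK], this is proved by splitting the filtration that comes from a composition series of $kG$. It is needed for modules and again for complexes [KKKMM, §§2.2, 4.1].
2. The functors $F$ and $RF$ preserve minimal projective presentations, and $R$ does so on modules $N\in\operatorname{add}FRN$. This requires the inclusion $\operatorname{rad}\Lambda\subseteq\operatorname{rad}A$ and a series of lemmas on radical morphisms and projective covers [KKKMM, §2.3].

Some ingredients of our proof are known. Testing self-orthogonality of an induced complex by adjunction goes back at least to Miyachi [Mi], and is also used in [KKKMM, §4.2]. Breaz [Br] and Breaz–Marcus–Modoi [BMM, §2] observed that for two-term complexes this test depends only on $H^0$. To pass from the test to stability, [BMM] assumes a commutation with τ. Recent work on transfer along adjoint pairs and Frobenius extensions includes [BMM2] and [RZ].

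### 1.3 What is new

We prove Theorem A in Section 2 with neither of the two preparations. The point is that a silting complex $T$ over $A$ is stable if and only if it satisfies the single inequality $T\ge FRT$, and symmetrically over $\Lambda$. Since $FR$ is self-adjoint, this inequality is equivalent to its reverse, so antisymmetry replaces preparation 1. For two-term $T$, stability of $H^0T$ gives the inequality at once, which replaces preparation 2.

Sections 3 and 4 are not needed for Theorem A. They use the same criterion to prove three further results.

* **Theorem B** characterizes stable two-term silting complexes over $A$ by their $g$-vectors.
* **Theorem C** contains the finiteness theorem [KKKMM, Theorem 1.2]. It shows that the bijection $(\operatorname{s\tau-tilt}\Lambda)^G\cong\operatorname{s\tau-tilt}A$ in that theorem needs no finiteness assumption.
* **Theorem D** extends Theorem A to smash products with any finite dimensional Hopf algebra. This was proposed in [KKKMM, Appendix B] and left open because the inclusion of radicals can fail.

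To my knowledge, Theorem B, the strengthening in Theorem C, and Theorem D are new.

## 2. Proof of Theorem A

Let $(\Phi,\Psi)$ be either $(F,R)$ or $(R,F)$. We first record the classical formal properties of these functors.

**Lemma 1.** *The following hold for modules and for complexes.*

* **(P1)** *$\Phi$ is exact, sends the regular module to a free module of positive rank, and is both left and right adjoint to $\Psi$.*
* **(P2)** *$\Phi X$ is stable for every $X$.*
* **(P3)** *If $X$ is stable, then $\Psi\Phi X\in\operatorname{add}X$.*

*Proof.* The algebra $A$ is free over $\Lambda$ on each side, with basis $G$. In particular $FM=\bigoplus_g g\otimes M$. Induction is always left adjoint to restriction. It is also right adjoint, by the map
$$\operatorname{Hom}_\Lambda(RN,M)\to\operatorname{Hom}_A(N,FM),\qquad f\mapsto\Big(n\mapsto\sum_g g\otimes f(g^{-1}n)\Big),$$
whose inverse takes the component in $1\otimes M$. This proves (P1).

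Property (P2) follows from the isomorphisms
$$
\begin{aligned}
RN&\xrightarrow{\sim}{}_g(RN),& n&\mapsto gn,\\
(FM)^{\dim V}\cong F(V\otimes M)&\xrightarrow{\sim}V\otimes FM,& g\otimes v\otimes m&\mapsto gv\otimes g\otimes m,
\end{aligned}
$$
where $\Lambda$ acts on $V\otimes M$ through $M$ only. Property (P3) follows from the isomorphisms
$$
\begin{aligned}
\textstyle\bigoplus_g{}_gM&\xrightarrow{\sim}RFM,& (m_g)_g&\mapsto\textstyle\sum_g g^{-1}\otimes m_g,\\
FRN&\xrightarrow{\sim}kG\otimes N,& g\otimes n&\mapsto g\otimes gn .
\end{aligned}
$$
All these maps are natural, so they pass to complexes and to homotopy categories. ∎

For a two-term complex $T$ of projectives and a module $N$, put
$$C_T(N)=\operatorname{Coker}\big(\operatorname{Hom}(T^0,N)\to\operatorname{Hom}(T^{-1},N)\big).$$
Let $U$ be another such complex. A chain map $T\to U[1]$ is just a map $T^{-1}\to U^0$, and the null-homotopic ones are those of the form $d_Uh+h'd_T$. Since $T^{-1}$ is projective, $\operatorname{Hom}(T,U[1])\cong C_T(H^0U)$. There are no nonzero maps $T\to U[n]$ for $n\ge2$. Therefore
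$$T\ge U\iff C_T(H^0U)=0. \tag{1}$$

**Proposition 2.** *Let $T$ be a silting complex in the domain of $\Phi$. The following are equivalent.*

* (a) *$T$ is stable.*
* (b) *$T\ge\Psi\Phi T$.*
* (c) *$\Phi T$ is silting.*
* (d) *$\operatorname{add}\Psi\Phi T=\operatorname{add}T$.*

*If $T$ is two-term, they are also equivalent to:*

* (e) *$H^0T$ is stable.*

*Proof.* The two adjunctions give, for all $n$,
$$\operatorname{Hom}(T,\Psi\Phi T[n])\cong\operatorname{Hom}(\Phi T,\Phi T[n])\cong\operatorname{Hom}(\Psi\Phi T,T[n]). \tag{2}$$

(a)⇒(b). This follows from (P3) and $T\ge T$.

(b)⇒(c). By (2), $\Phi T\ge\Phi T$. The regular module lies in $\operatorname{thick}T$, so by (P1) the regular module of the other algebra lies in $\operatorname{thick}\Phi T$.

(c)⇒(d). The silting complex $\Phi T$ is stable by (P2). Applying (a)⇒(c) to it, with $\Phi$ and $\Psi$ interchanged, shows that $\Psi\Phi T$ is silting. By (2) we have $T\ge\Psi\Phi T\ge T$. Antisymmetry (S1) gives (d).

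(d)⇒(a). The complex $\Psi(\Phi T)$ is stable by (P2).

(a)⇒(e). The functors ${}_g(-)$ and $V\otimes-$ are exact, so they commute with $H^0$.

(e)⇒(b). By (1), the additive functor $C_T$ vanishes on $H^0T$. By (P3) it then vanishes on $\Psi\Phi H^0T\cong H^0(\Psi\Phi T)$. Now apply (1) again. ∎

**Proof of Theorem A.** By (P2) and (c), both $F$ and $R$ send stable silting complexes to stable silting complexes. By (d), the two resulting maps are mutually inverse. For stable silting complexes $T,U$ and any $n\in\mathbb Z$, adjunction and (d) give
$$\operatorname{Hom}(\Phi T,\Phi U[n])=0\iff\operatorname{Hom}(T,\Psi\Phi U[n])=0\iff\operatorname{Hom}(T,U[n])=0 .$$
So both maps preserve the order and the property of being tilting. They act termwise, so they also preserve two-term complexes. This gives the lower three rows and the squares between them.

By (S2) and (a)⇔(e), both vertical maps $H^0$ are poset isomorphisms. Since $\Phi$ is exact, $H^0\Phi\cong\Phi H^0$. Hence transporting the second row along $H^0$ gives exactly the maps induced by $F$ and $R$ on modules. This gives the top row and the top square. ∎

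**Remark.** The implication (c)⇒(a) is the reason to work with complexes. Its analogue for support τ-tilting pairs is false: for $\Lambda=k$ and $G=S_3$ in characteristic 3, a non-stable pair can restrict to a support τ-tilting pair [KKKMM, §3.3].

## 3. When stability is automatic

### 3.1 A numerical criterion

For a bounded complex $T$ of projective $A$-modules, let $[T]=\sum_i(-1)^i[T^i]\in K_0(\operatorname{proj}A)$ be its class, or $g$-vector.

**Theorem B.** *A two-term silting complex over $A$, with indecomposable summands $T_1,\dots,T_s$, is stable if and only if there are positive integers $a_i$ such that $\sum_i a_i[T_i]$ lies in the image of $F\colon K_0(\operatorname{proj}\Lambda)\to K_0(\operatorname{proj}A)$.*

The proof combines two familiar ideas: the numerical description of torsion classes by $g$-vectors [BST, Y], and the invariance of Harder–Narasimhan submodules under symmetries. We prove what we need directly.

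*Proof.* If the complex $T$ is stable, then $[FRT]$ is such a combination by Proposition 2(d).

Conversely, put $T=\bigoplus_i T_i^{a_i}$ and $M=H^0T$. Write $[T]=[FP]-[FP']$ with $P,P'$ projective over $\Lambda$. For a $\Lambda$-module $L$, define
$$\theta(L)=\frac1{|G|}\sum_{g\in G}\big(\dim\operatorname{Hom}_\Lambda(P,{}_gL)-\dim\operatorname{Hom}_\Lambda(P',{}_gL)\big)\in\mathbb Q .$$
This function is additive on short exact sequences and invariant under twisting. For an $A$-module $N$ we have ${}_g(RN)\cong RN$, so adjunction gives
$$
\begin{aligned}
\theta(RN)&=\dim\operatorname{Hom}_A(T^0,N)-\dim\operatorname{Hom}_A(T^{-1},N)\\
&=\dim\operatorname{Hom}_A(M,N)-\dim C_T(N).
\end{aligned}\tag{3}
$$
The functor $C_T$ preserves surjections and vanishes on $M$. So it vanishes on every quotient of a finite direct sum of copies of $M$.

Consider the $\Lambda$-submodules of an $A$-module $N$ on which $\theta$ takes its maximum value. They are closed under intersection, because
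$$\theta(L\cap L')+\theta(L+L')=\theta(L)+\theta(L').$$
Let $tN$ be the smallest one. The group $G$ permutes the $\Lambda$-submodules of $N$ and preserves $\theta$. Hence $tN$ is an $A$-submodule. We draw two conclusions.

1. *Every nonzero quotient of $RM$ has $\theta>0$.* By maximality, $\theta(M/tM)\le0$. By (3), every nonzero $A$-quotient of $M$ has $\theta>0$. So $tM=M$, which means that $\theta(L)<\theta(RM)$ for every proper $\Lambda$-submodule $L$.
2. *If $\operatorname{Hom}_A(M,N)=0$, then every submodule of $RN$ has $\theta\le0$.* Indeed $\operatorname{Hom}_A(M,tN)=0$, so $\theta(tN)\le0$ by (3).

Applying both statements to the image of a map $RM\to RN$, we obtain
$$\operatorname{Hom}_A(M,N)=0\ \Longrightarrow\ \operatorname{Hom}_A(FRM,N)\cong\operatorname{Hom}_\Lambda(RM,RN)=0. \tag{4}$$

Let $N'\subseteq FRM$ be the sum of the images of all $A$-maps $M\to FRM$, and put $N=FRM/N'$. Then $C_T(N')=0$, so the snake lemma shows that $\operatorname{Hom}_A(M,FRM)\to\operatorname{Hom}_A(M,N)$ is surjective. This map is zero by the choice of $N'$. Thus $\operatorname{Hom}_A(M,N)=0$, and (4) forces $N=0$.

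Therefore $C_T(FRM)=C_T(N')=0$. By (1), $T\ge FRT$, and Proposition 2 shows that $T$ is stable. ∎

### 3.2 The finiteness theorem

Consider the following condition.

**(L)** Every projective $A$-module is isomorphic to $FP$ for some projective $\Lambda$-module $P$.

This holds in the setting of [KKKMM, Theorem 1.2], and in the slightly more general setting of [KKKMM, §§3.2, 4.4]. There $G$ permutes a complete set of primitive orthogonal idempotents $e$ of $\Lambda$, the radical $J$ of $\Lambda$ satisfies $\Lambda/J=\prod_e ke$, and each group algebra $k\operatorname{stab}(e)$ is local. To verify (L), note that $JA$ is a nilpotent ideal and that $e(A/JA)e\cong k\operatorname{stab}(e)$. So each $eAe$ is local. Thus $A=\bigoplus_eAe$ is a decomposition into indecomposables, and $Ae\cong F(\Lambda e)$.

Recall that an algebra $B$ is *silting discrete* if, for each $n\geq 0$, only finitely many $T\in\operatorname{silt}B$ satisfy $B\ge T\ge B[n]$.

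**Theorem C.** *Assume* (L).

1. *Every support τ-tilting $A$-module is stable, and $F,R$ induce inverse poset isomorphisms $(\operatorname{s\tau-tilt}\Lambda)^G\cong\operatorname{s\tau-tilt}A$. In particular, if $\Lambda$ is τ-tilting finite, then so is $A$.*
2. *Suppose that for each $n\ge0$ only finitely many $S\in(\operatorname{silt}\Lambda)^G$ satisfy $\Lambda\ge S\ge\Lambda[n]$. Then $A$ is silting discrete, every silting complex over $A$ is stable, and $F,R$ induce inverse poset isomorphisms $(\operatorname{silt}\Lambda)^G\cong\operatorname{silt}A$.*

For part 2 we follow the mutation strategy of [KKKMM, §4.4], with Proposition 2(b) replacing their comparison of minimal approximations. We use two standard facts about a basic silting complex $T$ over $A$.

* **(M1)** The classes of its indecomposable summands form a basis of $K_0(\operatorname{proj}A)$ [AI, Theorem 2.27].
* **(M2)** If $W$ is silting and $T>W$, then there are a decomposition $T=X\oplus U$ and a triangle $X\to U'\to Y\to X[1]$ with $U'\in\operatorname{add}U$, such that $T'=Y\oplus U$ is silting and $T>T'\ge W$ [AI, Theorem 2.31, Proposition 2.36].

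*Proof.* (1) By (L), $F$ is surjective on $K_0$. So every two-term silting complex over $A$ is stable by Theorem B. Now apply (S2) and Theorem A.

(2) Put $E=FR$. The isomorphisms in Lemma 1 give $EFP\cong kG\otimes FP\cong(FP)^{|G|}$. By (L), $E$ therefore acts on $K_0(\operatorname{proj}A)$ as multiplication by $|G|$.

Let $W$ be a silting complex over $A$. After a shift, $A\ge W\ge A[n]$ for some $n$. By Theorem A and the hypothesis, there are only finitely many stable basic silting complexes $T$ with $A\ge T\ge W$. The basic part of $A$ is one of them. Choose a minimal one, $T$.

Suppose $T\ne W$, and take $T'=Y\oplus U$ as in (M2). By (P3), both $EX$ and $EU$ lie in $\operatorname{add}T$. Since $[EU]=|G|[U]$, (M1) gives $EU\in\operatorname{add}U$. Hence $T'\ge EU$ and $T'\ge EU'$.

The triangle in (M2) gives $T'\ge T[1]$, so $T'\ge EX[1]$. The triangle
$$EU'\to EY\to EX[1]\to EU'[1]$$
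now gives $T'\ge EY$. Thus $T'\ge ET'$, and $T'$ is stable by Proposition 2. This contradicts the minimality of $T$.

So $W=T$ is stable. The remaining assertions follow from Theorem A. ∎

## 4. Hopf algebras

Let $H$ be a finite dimensional Hopf algebra with antipode $S$ and coproduct $h\mapsto h_1\otimes h_2$ (summation omitted). Let $\Lambda$ be a left $H$-module algebra. The smash product $A=\Lambda\#H$ is $\Lambda\otimes H$ with $hr=(h_1\cdot r)h_2$. Let $F$ and $R$ again be induction and restriction.

For $N\in\operatorname{mod}A$ and $V\in\operatorname{mod}H$, the space $N\otimes V$ is an $A$-module by
$$rh(n\otimes v)=rh_1n\otimes h_2v .$$
A left $H^*$-module $W$ is the same as a right $H$-comodule, with coaction $w\mapsto w_0\otimes w_1$. For $M\in\operatorname{mod}\Lambda$, the space $M\otimes W$ is a $\Lambda$-module by
$$r(m\otimes w)=(w_1\cdot r)m\otimes w_0 .$$

Call a module or complex $N$ *$(\operatorname{mod}H)$-stable* if $N\otimes V\in\operatorname{add}N$ for all $V$. Call $M$ *$(\operatorname{mod}H^*)$-stable* if $M\otimes W\in\operatorname{add}M$ for all $W$. For $H=kG$ these are the notions of Section 1.

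**Theorem D.** *Theorem A holds for $A=\Lambda\#H$, with $(\operatorname{mod}H^*)$-stability over $\Lambda$ and $(\operatorname{mod}H)$-stability over $A$.*

*Proof.* The proofs of Proposition 2 and Theorem A used only (P1)–(P3) and the exactness of the functors defining stability. Exactness is clear here, so it remains to check (P1)–(P3).

We use the Larson–Sweedler theorem [LS], [Mo, Theorem 2.1.3]. It says that $S$ is bijective, and that there is $\lambda\in H^*$ with $h_1\lambda(h_2)=\lambda(h)1$ for which the form $(h',h)\mapsto\lambda(h'h)$ is nondegenerate.

(P1) In $A$ we have
$$rh=h_2\,(S^{-1}(h_1)\cdot r). \tag{5}$$
So multiplication $H\otimes\Lambda\to A$ is surjective, and hence bijective by dimension. Thus $A$ is free over $\Lambda$ on both sides, and $FM=H\otimes M$ as a vector space.

Define $\pi\colon A\to\Lambda$ by $\pi(rh)=\lambda(h)r$. This is a $\Lambda$-bimodule map, because $h_1\lambda(h_2)=\lambda(h)1$. It gives a natural $A$-linear map
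$$FM\to\operatorname{Hom}_\Lambda(A,M),\qquad a\otimes m\mapsto\big(b\mapsto\pi(ba)m\big).$$
On vector spaces this is the map $H\otimes M\to\operatorname{Hom}_k(H,M)$ defined by the nondegenerate form, so it is bijective. Hence $F$ is right adjoint, as well as left adjoint, to $R$.

(P2) Let $\underline V$ and $\underline W$ denote the underlying vector spaces. There are natural maps
$$
\begin{aligned}
RN\otimes\underline W&\to RN\otimes W,& n\otimes w&\mapsto w_1n\otimes w_0,\\
F(M\otimes\underline V)&\to FM\otimes V,& h\otimes m\otimes v&\mapsto h_1\otimes m\otimes h_2v .
\end{aligned}
$$
The first is $\Lambda$-linear by the relation $hr=(h_1\cdot r)h_2$. The second is the $A$-linear extension of $m\otimes v\mapsto1\otimes m\otimes v$. Their inverses are obtained by replacing $w_1$ by $S(w_1)$ and $h_2$ by $S(h_2)$. So $RN\otimes W\cong(RN)^{\dim W}$ and $FM\otimes V\cong(FM)^{\dim V}$.

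(P3) The $A$-linear extension of $n\mapsto n\otimes1$ is the natural map
$$FRN\to N\otimes H,\qquad h\otimes n\mapsto h_1n\otimes h_2 .$$
Its inverse is $n\otimes h\mapsto h_2\otimes S^{-1}(h_1)n$.

Finally, let $W$ be the space $H$ with the right coaction $h\mapsto h_2\otimes S^{-1}(h_1)$. By (5), the flip $h\otimes m\mapsto m\otimes h$ is a natural isomorphism $RFM\cong M\otimes W$. These two isomorphisms give (P3). ∎
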